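\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A short proof of Laffey's constructive Boyle--Handelman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laffey's constructive form of the Boyle--Handelman theorem, including its
explicit bound, is deduced from one contour integral, without any theorem on
the perturbation of roots. The argument also gives a smaller bound.
\end{abstract}

\section{Introduction}

For a list $\sigma=(\lambda_1,\dots,\lambda_n)$ of complex numbers, write
\[
s_k:=\lambda_1^k+\dots+\lambda_n^k .
\]
The list is \textit{realizable} if some entrywise nonnegative matrix has
spectrum $\sigma$, and deciding when this happens is the nonnegative inverse
eigenvalue problem. A realizable list has all $s_k\geq0$, and it satisfies the
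inequalities of Loewy and London [9] and Johnson [6], the first of which is
$ns_2\geq s_1^2$.

Appending zeros increases $n$ and leaves $s_1,s_2,\dots$ unchanged. Boyle and
Handelman [2] characterized the lists that become spectra of primitive matrices
in this way, but gave no bound on the number of zeros. Laffey [7] found an
explicit realizing matrix, of explicit size, whenever $\lambda_1>|\lambda_j|$
for $j>1$, $s_1\geq0$, and $s_k>0$ for $k\geq2$. His theorem is applied by
Laffey, Loewy and \v{S}migoc [8], compared with other constructions by
Cronin [4], and discussed by Boyle and Schmieding [3]. McNew and Ormes [10]
treat a special case of the Boyle--Handelman theorem by polynomial matrices.

The only earlier proof of Laffey's theorem that we know is his own. It reduces
the problem to showing that a polynomial $g$, close to
$f(z)=\prod(z-\lambda_j)$, has nonnegative power sums. Each root of $g$ is then
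matched with a nearby root of $f$ by a perturbation theorem of Ostrowski type,
quoted from Bhatia, Elsner and Krause [1].

We show that no matching is needed. We compare $g$ with $f$ on one circle, which
separates $\lambda_1$ from the other $\lambda_j$, and integrate
$z^k\,d\log(g/f)$ around it. For $k=0$ the integral shows that just one root of
$g$ lies outside the circle. For $k=1$ it locates that root, because the roots
of $f$ and of $g$ have the same sum. For $k\geq2$ it estimates the power sums.
The residue theorem replaces the perturbation theorem, and the other roots of
$g$ are never approximated.

The construction of Section 2, the constants $R,\ell,N_0$, and the separate
treatment of small and large $k$ are Laffey's. The integral is the classical one
behind Rouch\'e's theorem, and its use to compute power sums of the zeros inside
a contour is familiar from Delves and Lyness [5]. Everything we need from [7] is
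proved below.

\section{The realizing matrix}

Given complex numbers $\mu_1,\dots,\mu_n$ and an integer $N\geq n$, put
$x_k:=\mu_1^k+\dots+\mu_n^k$ and
\[
X_N:=\begin{pmatrix}
x_1&1&0&\cdots&0\\
x_2&x_1&2&\ddots&\vdots\\
\vdots&\ddots&\ddots&\ddots&0\\
x_{N-1}&\cdots&x_2&x_1&N-1\\
x_N&x_{N-1}&\cdots&x_2&x_1
\end{pmatrix}.
\]

\begin{proposition}[Laffey]\label{char}
If $\prod_{j=1}^n(1-\mu_jt)=\sum_{k=0}^nq_kt^k$, then
\[
\det(zI-X_N)=\sum_{k=0}^n\frac{N!}{(N-k)!}\,q_kz^{N-k}.
\]
\end{proposition}

To apply this to $\sigma$, write
$f(z)=\prod_{j=1}^n(z-\lambda_j)=\sum_{k=0}^np_kz^{n-k}$ and set
\[
g(z):=\sum_{k=0}^nc_kp_kz^{n-k},\qquad
c_k:=\frac{N^k(N-k)!}{N!}=\prod_{i=0}^{k-1}\Bigl(1-\frac iN\Bigr)^{-1}.
\]
This is the polynomial $J_N(f)$ of [7]. Let $\nu_1,\dots,\nu_n$ be its roots and
let $S_k:=\nu_1^k+\dots+\nu_n^k$. Since $c_0=c_1=1$, we have $S_1=s_1$.

The \textit{matrix $X_N$ of $\sigma$} is obtained by taking $\mu_j=\nu_j/N$.
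Then $q_k=p_k(N-k)!/N!$, so that
\begin{equation}\label{red}
\det(zI-X_N)=z^{N-n}f(z),\qquad x_k=S_k/N^k .
\end{equation}
Thus $X_N$ always has the required spectrum, and only the signs of the $S_k$ are
in question.

\section{Main Theorem}

We assume $n\geq2$, since $g=f$ when $n=1$.

\begin{theorem}\label{main}
Suppose that $\sigma=(\lambda_1,\dots,\lambda_n)$ satisfies

(i) $\lambda_1>\lambda_0:=\max\{|\lambda_j|:j>1\}$,

(ii) $s_1\geq0$, and $s_k>0$ for all $k\geq2$.

\noindent Put
\[
R=\frac{\lambda_1-\lambda_0}{4},\qquad
\ell=\frac{3\lambda_1+\lambda_0}{\lambda_1+3\lambda_0},\qquad
N_0=\left\lceil\frac{\ln(2n-2)}{\ln\ell}\right\rceil,
\]
and let $\kappa$ be the least of the numbers $1$ and $s_k/\lambda_1^k$,
$2\leq k<N_0$. Then, for every integer
\begin{equation}\label{bound}
N\geq\frac{4n^2N_0}{\kappa}\Bigl(\frac{2\lambda_1}{R}\Bigr)^n,
\end{equation}
the matrix $X_N$ of $\sigma$ is nonnegative, and its spectrum consists of
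$\sigma$ and $N-n$ zeros. In particular, this is true for
\begin{equation}\label{laffey}
N=\left\lceil2\left(\frac{16\gamma nN_0(m+r)^{N_0-1}}{\sqrt3\,Mr}\right)^n
\right\rceil,
\end{equation}
where $\gamma=2\max\{1,|p_1|,|p_2|^{1/2},\dots,|p_n|^{1/n}\}$,
$r=\min\{R,1\}$, $m=\max\{1,\lambda_1\}$ and $M=\min\{1,s_2,\dots,s_{N_0}\}$.
\end{theorem}

The last assertion is the main theorem of [7].

\section{Proofs of the results}

\noindent\textbf{Proof of Proposition \ref{char}.}
These determinants form an Appell sequence (compare [8, Section 5]), which
suggests using the generating function
\[
v(t):=e^{zt}\prod_{j=1}^n(1-\mu_jt)=\sum_{i\geq0}v_it^i .
\]
Logarithmic differentiation gives $zv=(x_1+x_2t+x_3t^2+\cdots)v+v'$. The
coefficients of $1,t,\dots,t^{N-1}$ in this identity say that
\[
(zI-X_N)(v_0,\dots,v_{N-1})^T=(0,\dots,0,Nv_N)^T .
\]
As $v_0=1$, we may replace the first column of $zI-X_N$ by the vector on the
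right without changing the determinant. The minor of the entry $Nv_N$ is
triangular, with diagonal $-1,\dots,-(N-1)$. So the determinant is $N!\,v_N$,
and $v_N=\sum_kq_kz^{N-k}/(N-k)!$. \hfill$\Box$

\bigskip

\noindent\textbf{Proof of Theorem \ref{main}.}
By (\ref{red}) and $S_1=s_1\geq0$, it suffices to show that $S_k>0$ for
$k\geq2$. Dividing $\sigma$ by $\lambda_1$ divides each $\nu_j$ by $\lambda_1$
and does not affect (\ref{bound}), so we may assume $\lambda_1=1$. Put
\[
\rho:=\lambda_0+R=\frac{1-R}{\ell}<\frac1\ell<1,\qquad
\delta:=\frac{\kappa}{2N_0}\leq\frac12 .
\]

\textit{The circle.} For $k\leq n$ we have $1\geq1/c_k\geq1-n^2/(2N)$. Since
$N\geq n^2$, this gives $0\leq c_k-1\leq n^2/N$. Also $|p_k|\leq\binom nk$, and
every $\lambda_j$ is at distance at least $R$ from the circle $|z|=\rho$. Hence,
by (\ref{bound}),
\begin{equation}\label{close}
\left|\frac{g(z)}{f(z)}-1\right|\leq\frac{n^2}{N}\cdot\frac{2^n}{R^n}
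\leq\frac\delta2\qquad(|z|=\rho).
\end{equation}

\textit{The integral.} By (\ref{close}), the principal logarithm $L=\log(g/f)$
is analytic near the circle, and $|L|\leq\delta$ on it. As $L'=g'/g-f'/f$, the
residue theorem and an integration by parts give, for every $k\geq0$,
\begin{equation}\label{key}
\Bigl|\sum_{|\nu_j|<\rho}\nu_j^k-\sum_{j>1}\lambda_j^k\Bigr|
=\frac1{2\pi}\Bigl|\oint z^kL'\,dz\Bigr|
=\frac k{2\pi}\Bigl|\oint z^{k-1}L\,dz\Bigr|\leq k\delta .
\end{equation}

Taking $k=0$, we see that exactly $n-1$ roots of $g$ lie inside the circle. The
remaining root $\nu$ is real, because the $s_k$, and hence the coefficients of
$f$ and $g$, are real. Now (\ref{key}) reads
\[
|(S_k-\nu^k)-(s_k-1)|\leq k\delta .
\]
Taking $k=1$ and using $S_1=s_1$, we get $\nu\geq1-\delta$. So
$\nu^k\geq1-k\delta$ for all $k$, and for $2\leq k<N_0$,
\[
S_k\geq s_k-2k\delta>s_k-\kappa\geq0 .
\]
Moreover $\nu^{N_0}\geq1-N_0\delta\geq\frac12\geq(n-1)\ell^{-N_0}
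>(n-1)\rho^{N_0}$. Since $\nu>\rho$, it follows that for $k\geq N_0$,
\[
S_k\geq\nu^k-(n-1)\rho^k>0 .
\]
This proves the first assertion.

\textit{Laffey's value of $N$.} We return to the original $\lambda_1$. If
$|z|\geq\gamma$, then $|p_kz^{-k}|\leq2^{-k}$ for $k\geq1$, so $f(z)\neq0$. Thus
$\lambda_1<\gamma$. Also $r\leq R$ and $1\geq\kappa\geq M/m^{N_0-1}$. As
$16/\sqrt3>8$, the number (\ref{laffey}) is at least
$(4nN_0/\kappa)^n(2\lambda_1/R)^n$, and so it satisfies (\ref{bound}).
\hfill$\Box$

\bigskip

Laffey's theorem is now proved, and the rest of the paper consists of
supplements. First, $X_N$ is primitive: as $x_2,x_3>0$, its digraph is strongly
connected and has cycles of lengths $2$ and $3$. Second, (\ref{bound}) was used
only to obtain $|g/f-1|\leq\delta/2$ on the circle. More care at that one point
removes the exponent $n$.

\begin{proposition}\label{poly}
Theorem \ref{main} remains true with (\ref{bound}) replaced by
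\[
N\geq\frac{8n^2N_0}{\kappa}\Bigl(\frac{\lambda_1}{R}\Bigr)^2 .
\]
\end{proposition}

\noindent\textbf{Proof.}
Again let $\lambda_1=1$. Define a linear functional on polynomials in $w$ of
degree at most $n$ by $E(w^k)=c_k$, and put $d_k=E((w-1)^k)$. Then $d_0=1$ and
$d_1=0$. From $N(c_{k+1}-c_k)=kc_{k+1}$ we get $NE((w-1)P)=E(w^2P')$ whenever
$\deg P<n$. The choice $P=(w-1)^k$ yields
\[
(N-k)d_{k+1}=k(2d_k+d_{k-1})\qquad(1\leq k<n).
\]
By induction, $0\leq d_k\leq k!\,N^{-k/2}$. Indeed, the inductive step requires
$2k\sqrt N+N\leq(k+1)(N-k)$, that is, $2\sqrt N+k+1\leq N$, and this holds
because $N\geq8n^2$.

Let $|z|=\rho$ and $u_j=\lambda_j/(\lambda_j-z)$, so that $|u_j|\leq1/R$. The
elementary symmetric functions $e_k$ of the $u_j$ satisfy
$|e_k|\leq(n/R)^k/k!$. Since $g(z)=E\bigl(\prod_j(z-\lambda_jw)\bigr)$,
\[
\frac{g(z)}{f(z)}=E\Bigl(\prod_{j=1}^n\bigl(1+u_j(w-1)\bigr)\Bigr)
=1+\sum_{k=2}^ne_kd_k .
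\]
Put $\theta=n/(R\sqrt N)$. By hypothesis $\theta^2\leq\delta/4\leq1/8$, and
therefore $|g/f-1|\leq\sum_{k\geq2}\theta^k\leq2\theta^2\leq\delta/2$ on the
circle. \hfill$\Box$

\bigskip

In terms of the spectral gap $G=1-\lambda_0/\lambda_1=4R/\lambda_1$, we have
$\ln\ell\geq1-1/\ell\geq G/2$. So Proposition \ref{poly} gives a realizing matrix
of size $O(n^2\log n/(G^3\kappa))$, with an absolute implied constant. Our last
observation is that the power of $\kappa$ cannot be improved.

\begin{example}
Let $\sigma=(1,ia,-ia)$ with $1/2\leq a<1/\sqrt2$. Here $s_1=1$,
$s_2=1-2a^2\leq1/2$, and $s_k>3/4$ for $k\geq3$. Also $R>1/14$ and
$5\leq N_0\leq9$, so $\kappa=M=s_2$. By the inequality $Ns_2\geq s_1^2$, every
nonnegative matrix with nonzero spectrum $\sigma$ has size $N\geq1/\kappa$. As
$a\to1/\sqrt2$, the bound (\ref{bound}) is of order $1/\kappa$, whereas
(\ref{laffey}) is of order $1/\kappa^3$.
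\end{example}

\section{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

[1] R. Bhatia, L. Elsner and G. Krause. Bounds for the variation of the roots of
a polynomial and the eigenvalues of a matrix. Linear Algebra Appl. 142 (1990)
195--209.

[2] M. Boyle and D. Handelman. The spectra of nonnegative matrices via symbolic
dynamics. Ann. of Math. 133 (1991) 249--316.

[3] M. Boyle and S. Schmieding. Symbolic dynamics and the stable algebra of
matrices. arXiv:2006.01051.

[4] A.G. Cronin. Constructive methods for spectra with three nonzero elements in
the nonnegative inverse eigenvalue problem. arXiv:1701.04708.

[5] L.M. Delves and J.N. Lyness. A numerical method for locating the zeros of an
analytic function. Math. Comp. 21 (1967) 543--560.

[6] C.R. Johnson. Row stochastic matrices similar to doubly stochastic matrices.
Linear Multilinear Algebra 10 (1981) 113--130.

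[7] T.J. Laffey. A constructive version of the Boyle--Handelman theorem on the
spectra of nonnegative matrices. Linear Algebra Appl. 436 (2012) 1701--1709.
Our notation and formula (\ref{laffey}) follow arXiv:1005.0929.

[8] T.J. Laffey, R. Loewy and H. \v{S}migoc. Power series with positive
coefficients arising from the characteristic polynomials of positive matrices.
arXiv:1205.1933.

[9] R. Loewy and D. London. A note on an inverse problem for nonnegative
matrices. Linear Multilinear Algebra 6 (1978) 83--90.

[10] N. McNew and N. Ormes. Efficient realization of nonzero spectra by
polynomial matrices. Involve 8 (2015) 1--24.

\endgroup
\end{document}
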